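\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz-cd}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{lem}{Lemma}[section]
\newtheorem{fact}[lem]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[lem]{\textsc{Example}}

\newcommand{\IN}{\mathbb{N}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IS}{\mathbb{S}}
\newcommand{\IT}{\mathbb{T}}
\newcommand{\IA}{\mathbb{A}}
\newcommand{\IB}{\mathbb{B}}
\newcommand{\Cob}{\mathcal{C}}
\newcommand{\mcP}{\mathcal{P}}
\newcommand{\mcQ}{\mathcal{Q}}
\newcommand{\mcV}{\mathcal{V}}
\newcommand{\mcX}{\mathcal{X}}
\newcommand{\cy}{\mathrm{cy}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Sym}{\operatorname{Sym}}
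\newcommand{\hofib}{\operatorname{hofib}}
\newcommand{\cofib}{\operatorname{cofib}}
\newcommand{\colim}{\operatorname{colim}}
\newcommand{\cut}[1]{\langle #1\rangle}
\newcommand{\dk}{\overline{\kappa}}

\title{A combinatorial computation of the classifying space
of the one-dimensional bordism category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Steinebrunner identified the classifying space of the ordinary category
$h\Cob_1$ of oriented one-dimensional bordisms with a circle bundle over
$\Omega^{\infty-2}MTSO_2$. We give a short proof of this theorem, including
the infinite loop structure and the class of the bundle. It does without the
topological bordism category, the Galatius--Madsen--Tillmann--Weiss theorem,
and additivity theorems. We encode strings of bordisms as walks on a line,
and obtain $MTSO_2$ from the circle action on the cyclic nerve of a category
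of such walks.
\end{abstract}

\section{Introduction}

The category $h\Cob_1$ has closed oriented $0$-manifolds as objects and
diffeomorphism classes of oriented bordisms as morphisms. A morphism is
nothing more than a matching of its boundary points and a number of circles.
Disjoint union makes the classifying space $B(h\Cob_1)$ an infinite loop
space, which Steinebrunner computed in terms of the Thom spectrum $MTSO_2$
of the negative of the universal oriented plane bundle.

\begin{theorem}[{\cite[Theorem A]{Ste21a}}]\label{thm:A}
There is an equivalence of infinite loop spaces
\[
  B(h\Cob_1)\simeq \Omega^{\infty-2}\hofib(MTSO_2\to H\IZ),
\]
where the map represents a generator of $H^0(MTSO_2;\IZ)\cong\IZ$.
Moreover, $\pi_0B(h\Cob_1)\cong\IZ$, and the identity component has
\[
  H^*(B(h\Cob_1)_0;\IQ)\cong\IQ[\dk_1,\dk_2,\dots],\qquad |\dk_i|=2i+2 .
\]
\end{theorem}

We prove this directly from the description by matchings. The outside
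results we use are classical and are stated in section~\ref{sec:recall}.
The main ones are the Barratt--Priddy--Quillen theorem and Connes'
equivalence $B\Lambda\simeq B\IT$, where $\IT=SO(2)$.

\subsection*{Cutting closed walks}

Think of a string $M_0\to\dots\to M_p$ of bordisms as lying over a line
with $p+1$ walls. Each of its components traces out a walk through the
chambers between the walls. Conversely, any closed walk can be cut along
the two outermost walls to give a string of bordisms. Walks, unlike
bordisms, can be contracted by inserting a new wall on the far left.

Let $\IB$ be the spectrum with $\Omega^\infty\IB\simeq B(h\Cob_1)$, and let
$\IA$ be the spectrum built in the same way from those strings whose
composite contains no circle. Comparing the nerve of $h\Cob_1$ with closed
walks, one degree at a time, gives:

\begin{theorem}\label{thm:B}
There is a pushout square of spectra
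\[
\begin{tikzcd}
  Y \ar[r,"\varepsilon"]\ar[d,"\tau"'] & \Sigma H\IZ\ar[d]\\
  \IA\ar[r] & \IB
\end{tikzcd}
\]
in which $Y\simeq\Sigma\Sigma^\infty_+B\IT$ and $\varepsilon$ is an
isomorphism on $\pi_1$.
\end{theorem}

\subsection*{The circle transfer}

The map $\tau$ cuts a closed walk into arcs and takes their disjoint union.
If we remember where on the circle each arc was, we obtain a
$\IT$-equivariant map $\varphi\colon\Sigma\IS\to\IT_+\wedge\IA$ whose
homotopy orbits are $\tau$. The key observation is that the composite of
$\varphi$ with the projection $\IT_+\wedge\IA\to\Sigma\IA$ is an equivalence,
because the nerve of a free category is equivalent to its generating graph.
This computes $\IA$, and it also determines $\varphi$ up to sign.

\begin{theorem}\label{thm:C}
There are equivalences $\IA\simeq\IS$ and $\cofib(\tau)\simeq\Sigma^2MTSO_2$.
\end{theorem}

\subsection*{Relation to earlier work}

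The proof in \cite{Ste21a} compares $h\Cob_1$ with the topological bordism
category $\Cob_1$. It has three substantial ingredients. The first is a fiber
sequence that separates off the closed components, deduced from a
generalisation \cite{Ste19} of Steimle's additivity theorem \cite{Stm18}.
The second is the computation of $B\Cob_1$ as an infinite loop space
\cite{GMTW09,Ngu17}. The third is the identification of the inclusion of the
circles with a transfer map by a parametrised Pontrjagin--Thom construction;
see also \cite{Gia17}. Later treatments of the fiber sequence, by
Steinebrunner \cite[\S3]{Ste21b} and by Barkan and Steinebrunner
\cite[\S3.3]{BS22}, simplify the first ingredient. To reach $MTSO_2$ from
there one still needs the other two, and we know of no earlier proof that
avoids them. The argument below uses none of the three.

Several ideas are borrowed. Applying the Barratt--Priddy--Quillen theorem
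degreewise to the nerve, with closed components treated separately, comes from
\cite[\S7]{Ste21a} and is developed in \cite{Ste21b,BS22}. The relation between
subdivided circles and $\Lambda$ appears in \cite[\S8]{Ste21a}. That the cyclic
bar construction of a commutative monoid is its tensor with $\IT$ is the
principle of \cite{MSV97}, and lemma~\ref{lem:rigid} is in the spirit of Klein's
treatment of norm maps \cite{Kle01}. What we add is the use of the categories
of walks and of the map $\varphi$.

\subsection*{Outline}

Section~\ref{sec:recall} collects the standard facts.
Section~\ref{sec:walks} describes the nerve of $h\Cob_1$ by walks and defines
the cutting maps. Theorem~\ref{thm:B} is proved in section~\ref{sec:square},
and Theorems~\ref{thm:C} and~\ref{thm:A} in section~\ref{sec:transfer}.

\section{Recollections on group completion and cyclic objects}
\label{sec:recall}

We work in the $\infty$-categories of spaces and spectra, and regard groupoids
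as spaces. A $\IT$-space or $\IT$-spectrum is a functor out of $B\IT$. We write
$\|X_\bullet\|$ for the realisation, that is, the colimit, of a
(semi-)simplicial object.

\subsection{Group completion}

For a groupoid $G$ let $\Sym(G)$ be the groupoid of finite families of objects
of $G$. It is symmetric monoidal under disjoint union.

\begin{fact}[\cite{Seg74}; see also \cite{GGN15}]\label{fact:K}
The functor $\Omega^\infty$ from spectra to $E_\infty$-monoids has a left
adjoint $K$, and $M\to\Omega^\infty K(M)$ is an equivalence if $\pi_0M$ is a
group. We have $K(\IN)\simeq H\IZ$, and the one-element families induce an
equivalence $\Sigma^\infty_+G\simeq K(\Sym G)$.
\end{fact}

Finite products of $E_\infty$-monoids are coproducts, so $K$ turns them into
direct sums. In particular, for a finite set $T$,
\begin{equation}\label{eq:tensor}
  K(M^T)\simeq T_+\wedge K(M).
\end{equation}
This is natural in the pointed set $T_+$. A pointed map acts on $M^T$ by adding
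the entries in each fiber and discarding those sent to the base point.

\begin{fact}[{\cite[Lemma 1.12]{ERW19}}]\label{fact:extra}
Let $X_\bullet$ be a semi-simplicial space with an augmentation
$d_0\colon X_0\to X_{-1}$. Suppose it has an \emph{extra degeneracy}, that is,
maps $s\colon X_p\to X_{p+1}$ for $p\ge-1$ with $d_0s=\id$ and $d_{i+1}s=sd_i$.
Then $\|X_\bullet\|\simeq X_{-1}$.
\end{fact}

\subsection{Cyclic nerves}

The cyclic nerve of a category $\mcX$ is the functor
$N^\cy\mcX\colon\Lambda^{\mathrm{op}}\to\mathrm{Set}$ on Connes' category whose
$n$-simplices are the diagrams
\[
  f=\bigl(x_0\xrightarrow{f_1}x_1\to\dots\xrightarrow{f_n}x_n
  \xrightarrow{f_0}x_0\bigr).
\]
A cyclic operator divides the arrows into cyclically consecutive blocks,
possibly empty, and composes each block. Sending an arrow to its block makes the
index sets $T_n=\{0,\dots,n\}$ into a cyclic set. This is the cyclic set
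represented by $[0]$, and as a simplicial set it is $\Delta^1/\partial\Delta^1$
with base point $0$. Forgetting $f_0$ is a simplicial map to the ordinary nerve
$N\mcX$. We put $B^\cy\mcX=\|N^\cy\mcX\|$.

\begin{fact}[{\cite{Con83,DHK85}; see \cite[\S1]{Hoy15}}]\label{fact:cyclic}
We have $B\Lambda\simeq B\IT$. The realisation of a cyclic space or spectrum $X$
has a natural $\IT$-action, given by left Kan extension along
$\Lambda^{\mathrm{op}}\to B\IT$. Hence
$\|X\|_{h\IT}\simeq\colim_{\Lambda^{\mathrm{op}}}X$, and $\|T_\bullet\|$ is $\IT$
with the translation action.
\end{fact}

\begin{fact}[{\cite[\S2]{DK80}}]\label{fact:graph}
If $\mcX$ is the free category on a directed graph, then the inclusion of that
graph into $B\mcX$ is an equivalence.
\end{fact}

The cyclic analogue is also well known. For a free category $\mcX$, call
$f\in N^\cy_n\mcX$ a \emph{cyclic word} if every $f_e$ is a generator. Cyclic
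words and rotations form a groupoid.

\begin{lem}\label{lem:free}
If $\mcX$ is free, then $(B^\cy\mcX)_{h\IT}$ is the disjoint union of the
groupoid of cyclic words and one copy of $B\IT$ for each object.
\end{lem}
\begin{proof}
By fact~\ref{fact:cyclic} this space is the classifying space of the category of
elements of $N^\cy\mcX$, which has a morphism $f\to\theta^*f$ for each cyclic
operator $\theta$. The diagrams of identities at a given object form a component
isomorphic to $\Lambda^{\mathrm{op}}$. For any other $f$, factoring all $f_e$ into
generators gives a cyclic word $\tilde f$. A morphism from a cyclic word $g$ to
$f$ is a division of $g$ into blocks that spell the $f_e$, which is the same as a
rotation $g\cong\tilde f$. So on the remaining components $f\mapsto\tilde f$ is
right adjoint to the inclusion of the cyclic words, and this inclusion induces
an equivalence on classifying spaces.
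\end{proof}

\subsection{Duality for the circle}

Let $D$ denote the Spanier--Whitehead dual. As the tangent bundle of $\IT$ is
equivariantly trivial, Atiyah duality reads as follows.

\begin{fact}[{\cite[III.5]{LMS86}}]\label{fact:dual}
There is an equivalence of $\IT$-spectra $\Sigma^\infty_+\IT\simeq\Sigma D(\IT_+)$.
\end{fact}

\section{Bordisms as walks}\label{sec:walks}

\subsection{The nerve of the bordism category}

An object of $h\Cob_1$ is a finite set $M=M^+\amalg M^-$. By the classification
of $1$-manifolds, a morphism $M\to M'$ consists of a number of circles and a
bijection
\[
  M^+\amalg M'^-\longrightarrow M^-\amalg M'^+,
\]
which sends the start of each interval to its end. Gluing never removes a
circle, an interval with both ends in the source, or one with both ends in the
target. So the isomorphisms are the sign-preserving bijections.

\begin{defn}
Let $C_p$ be the symmetric monoidal groupoid of strings $M_0\to\dots\to M_p$ in
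$h\Cob_1$ and their isomorphisms. It has the full subgroupoids $A_p$ of strings
whose composite contains no circle, and $\IN^p$ of strings with all $M_i$ empty.
Both are preserved by the face maps. We set
\[
  \IB=\|K(C_\bullet)\|,\qquad \IA=\|K(A_\bullet)\| .
\]
Since $\IN^\bullet$ is the nerve of the monoid $\IN$, we have
$\|K(\IN^\bullet)\|\simeq\Sigma H\IZ$.
\end{defn}

\begin{lem}\label{lem:spectrum}
There is an equivalence of infinite loop spaces $B(h\Cob_1)\simeq\Omega^\infty\IB$.
\end{lem}
\begin{proof}
Take the nerves of the groupoids $C_p$ and fix their degree $q$. The resulting
simplicial set is the nerve of the category of strings of $q$ isomorphisms in
$h\Cob_1$, and this category is equivalent to $h\Cob_1$. Hence the inclusion of
the ordinary nerve gives an equivalence of $E_\infty$-monoids
$B(h\Cob_1)\simeq\|C_\bullet\|$. Its $\pi_0$ is a group, because the union of $M$
with its opposite bounds. Realisations of simplicial $E_\infty$-monoids are
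computed on underlying spaces and $K$ preserves colimits, so
fact~\ref{fact:K} gives the claim.
\end{proof}

From now on we only use the face maps in the direction of $p$.

\subsection{Categories of walks}

\begin{defn}
For $p\ge-1$ let $\mcQ_p$ be the free category on the graph
\[
\begin{tikzcd}
  0\ar[r,shift left,"u_0"] & 1\ar[l,shift left,"v_0"]\ar[r,shift left,"u_1"]
  & \cdots\ar[l,shift left,"v_1"]\ar[r,shift left,"u_p"]
  & p+1.\ar[l,shift left,"v_p"]
\end{tikzcd}
\]
We call its objects \emph{chambers}, its morphisms \emph{walks}, and its cyclic
words \emph{closed walks}. Walks are written from left to right, and an
occurrence of $u_i$ or $v_i$ is a \emph{step across wall $i$}. The functor
$d_i\colon\mcQ_p\to\mcQ_{p-1}$ removes wall $i$: it merges the chambers $i$ and
$i+1$, deletes the steps across that wall, and renumbers.

For $p\ge0$ write $L=0$ and $R=p+1$ for the outer chambers, and
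$\partial=\{L,R\}$. Let $\mcP_p\subset\mcQ_p$ be the full subcategory on
$\partial$, and let $\mcV_p\subset\mcQ_p$ be the subcategory of all identities.
Then $\mcP_\bullet$, $\mcQ_\bullet$ and $\mcV_\bullet$ are semi-simplicial
categories, each containing the constant discrete category $\partial$.
\end{defn}

An \emph{arc} is a non-constant walk that meets $\partial$ at its two ends and
nowhere else. Breaking a walk at each visit to $\partial$ shows that $\mcP_p$ is
free on the set $I_p$ of arcs. Let $Z_p$ be the groupoid of closed walks that
avoid $\partial$.

\begin{lem}\label{lem:nerve}
Disjoint union gives an equivalence
$A_p\times\IN^p\times\Sym(Z_p)\simeq C_p$, and $A_p\simeq\Sym(I_p)$.
\end{lem}
\begin{proof}
Regard the points of $M_i^+$ as steps $u_i$ and those of $M_i^-$ as steps $v_i$.
For $1\le j\le p$, the $j$th bordism of a string consists of a number of circles
and a bijection $M_{j-1}^+\amalg M_j^-\to M_{j-1}^-\amalg M_j^+$. This is a
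bijection from the steps entering chamber $j$ to the steps leaving it. Following
these bijections partitions the steps into arcs and closed walks avoiding
$\partial$, and any such family occurs. An isomorphism of strings with the same
numbers of circles is a bijection of steps that preserves their types and
successors. Finally, arcs have no automorphisms, and the composite is free of
circles exactly if the $p$ numbers vanish and there is no closed walk.
\end{proof}

\begin{example}
The arc $u_0u_1v_1u_1u_2\in I_2$ is a zigzag. Its face $d_1$ is the straight arc
$u_0u_1$, whereas $d_0$ is the product of the two arcs $u_0v_0$ and $u_0u_1$. So
the sets $I_p$ are not closed under face maps, which is why we use the
categories $\mcP_p$.
\end{example}

\subsection{The cutting maps}

\begin{defn}
For a walk $w$ in $\mcP_p$ let $\cut{w}\in A_p$ be the family of arcs into which
it factors. For $f\in N^\cy_n\mcQ_p$ define $\cut{f}\in C_p$ as follows. Its points
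are the steps of the walks $f_e$, and each step entering a chamber outside
$\partial$ is joined to the cyclically next step. If $f$ has no steps and sits in
chamber $j$, then $\cut{f}$ is a single circle in the $j$th bordism when
$j\notin\partial$, and is empty when $j\in\partial$.
\end{defn}

\begin{lem}\label{lem:cut}
The maps $f\mapsto(\cut{f_e})_e$ in the first two columns and $f\mapsto\cut{f}$
in the last two form a commutative diagram of groupoids
\[
\begin{tikzcd}
  N_n\mcP_p\ar[d] & N_n^\cy\mcP_p\ar[l]\ar[r]\ar[d]
  & N_n^\cy\mcQ_p\ar[d] & N_n^\cy\mcV_p\ar[l]\ar[d]\\
  A_p^{T_n\setminus\{0\}} & A_p^{T_n}\ar[l]\ar[r,"\amalg"] & C_p & \IN^p.\ar[l]
\end{tikzcd}
\]
It is coherently natural for face maps in $p$ and simplicial operators in $n$,
and the last three columns are also natural for cyclic operators. Each vertical
map sends the simplices coming from $\partial$ to the empty string.
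\end{lem}
\begin{proof}
Model $A_p^T$ by strings in $A_p$ whose arcs are labelled by $T$; the steps of
$f_e$ get the label $e$. An operator in $n$ only regroups the steps, or in the
first column discards whole walks. This matches the action of $T_\bullet$ on
labels.

On walks, the face map $d_i$ deletes the steps across wall $i$. On $C_p$ with
$0<i<p$ it glues along $M_i$. This deletes the same steps, joins each remaining
step to the next remaining one, and records a circle if a closed walk loses all
its steps. On $C_p$ the map $d_0$ deletes $M_0$ and forgets the joins and circles
in chamber $1$, as it should, since that chamber becomes part of $L$. The case
of $d_p$ is symmetric.

Thus every square in question commutes up to the isomorphism that is the
identity on the surviving steps. An isomorphism of strings is determined by its
effect on points, so these isomorphisms are compatible with all composites. The
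last claim holds by definition.
\end{proof}

\section{The cutting square}\label{sec:square}

We first show that all our spaces of walks are contractible.

\begin{lem}\label{lem:contract}
The spaces $\|B^\cy\mcQ_\bullet\|$, $\|B^\cy\mcV_\bullet\|$,
$\|B^\cy\mcP_\bullet\|$ and $\|B\mcP_\bullet\|$ are contractible.
\end{lem}
\begin{proof}
Let $s\colon\mcQ_p\to\mcQ_{p+1}$ be the functor that raises all indices by one.
It satisfies $d_0s=\id$ and $d_{i+1}s=sd_i$, it restricts to the subcategories
of identities, and $\mcQ_{-1}$ is the trivial category. So fact~\ref{fact:extra}
settles the first two cases.

The functor $s$ does not preserve $L$, but we can correct this on each set of
morphisms. Fix $x,y\in\partial$ and let $\mcP_{-1}(x,y)$ consist of the only walk
in $\mcQ_{-1}$. For $w\in\mcP_p(x,y)$ let $s'(w)$ be the walk $s(w)$, preceded by
$u_0$ if $x=L$ and followed by $v_0$ if $y=L$. The map $d_0$ deletes these new
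steps and all other face maps keep them. Hence $s'$ is an extra degeneracy for
$\mcP_\bullet(x,y)$.

For fixed $n$, both $N_n\mcP_\bullet$ and $N^\cy_n\mcP_\bullet$ are disjoint unions,
indexed by $(x_0,\dots,x_n)\in\partial^{n+1}$, of products of such
semi-simplicial sets. A product inherits an extra degeneracy, so both realise to
$\partial^{n+1}$. As $n$ varies, these sets form the nerve of the contractible
groupoid with object set $\partial$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
For $\mcX$ one of $\mcP_p$, $\mcQ_p$, $\mcV_p$ put
\[
  Y(\mcX)=\bigl(\Sigma^\infty(B^\cy\mcX/\partial)\bigr)_{h\IT}
  \simeq\colim_{\Lambda^{\mathrm{op}}}\Sigma^\infty(N^\cy\mcX/\partial).
\]
Lemma~\ref{lem:cut} gives a diagram of semi-simplicial spectra
\begin{equation}\label{eq:three}
\begin{tikzcd}
  Y(\mcP_p)\ar[r]\ar[d] & Y(\mcQ_p)\ar[d] & Y(\mcV_p)\ar[l]\ar[d]\\
  K(A_p)\ar[r] & K(C_p) & K(\IN^p).\ar[l]
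\end{tikzcd}
\end{equation}
A closed walk that meets $\partial$ is the same as a cyclic word of arcs. So
lemma~\ref{lem:free} for the top row, and lemma~\ref{lem:nerve} with
fact~\ref{fact:K} for the bottom row, give decompositions
\begin{align*}
  Y(\mcQ_p)&\simeq Y(\mcP_p)\oplus Y(\mcV_p)\oplus\Sigma^\infty_+Z_p,\\
  K(C_p)&\simeq K(A_p)\oplus K(\IN^p)\oplus\Sigma^\infty_+Z_p .
\end{align*}
A closed walk in $Z_p$ is not cut anywhere, so the middle map of
\eqref{eq:three} is the identity on the last summand. Therefore
\[
\begin{tikzcd}
  Y(\mcP_p)\oplus Y(\mcV_p)\ar[r]\ar[d] & Y(\mcQ_p)\ar[d]\\
  K(A_p)\oplus K(\IN^p)\ar[r] & K(C_p)
\end{tikzcd}
\]
is a pushout for every $p$, and it remains one after realisation.

By lemma~\ref{lem:contract} the three $\IT$-spaces $\|B^\cy\mcX_\bullet\|$ are
equivalent to a point. Their quotients by $\partial$ are therefore all the
cofiber of $\partial\to *$, which is $S^1$ with the trivial action. So the top
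row of \eqref{eq:three} realises to equivalences between three copies of
\[
  Y:=(\Sigma\IS)_{h\IT}\simeq\Sigma\Sigma^\infty_+B\IT .
\]
Let $\tau\colon Y\to\IA$ and $\varepsilon\colon Y\to\Sigma H\IZ$ be the
realisations of the outer vertical maps. We have shown that $\IB$ is the pushout
of $\tau\oplus\varepsilon$ along the fold map $Y\oplus Y\to Y$, which is the
pushout of $\tau$ and $\varepsilon$.

Finally, $Y(\mcV_p)\simeq\bigoplus_{j=1}^p\Sigma^\infty_+B\IT\to
\bigoplus_{j=1}^pH\IZ$ is an isomorphism on $\pi_0$. Its fiber has homotopy only
in degrees $\ge1$, and is zero for $p=0$. By the skeletal filtration the fiber of
$\varepsilon$ has homotopy only in degrees $\ge2$, so $\varepsilon$ is an
isomorphism on $\pi_1$.
\end{proof}

\section{Identifying the circle transfer}\label{sec:transfer}

The spectrum $MTSO_2$ enters through the following lemma.

\begin{lem}\label{lem:rigid}
Let $\varphi\colon\Sigma\IS\to\Sigma^\infty_+\IT$ be a map of $\IT$-spectra, with
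the trivial action on the source. If $\varphi$ has a non-equivariant left
inverse, then $\cofib(\varphi_{h\IT})\simeq\Sigma^2MTSO_2$.
\end{lem}
\begin{proof}
By fact~\ref{fact:dual} we may regard $\varphi$ as the suspension of an
equivariant map $\IS\to D(\IT_+)$. The target is coinduced from $\IS$, so the
group of such maps is $\pi_0\IS=\IZ$, generated by the dual $c$ of
$\IT_+\to S^0$. Thus $\varphi=m\,\Sigma c$ for an integer $m$. Composing with
the left inverse shows that $m$ is a unit in $\pi_0\IS$, so $m=\pm1$.

Let $\IC$ be the standard representation of $\IT$. The dual of the cofiber
sequence $\IT_+\to S^0\to S^{\IC}$ shows that $c$ has fiber $S^{-\IC}$. Hence
$\cofib(\varphi)\simeq\Sigma^2S^{-\IC}$, and $(S^{-\IC})_{h\IT}$ is the Thom
spectrum $MTSO_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Take the left square of lemma~\ref{lem:cut}, apply \eqref{eq:tensor}, and realise
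in $n$. We obtain a square of semi-simplicial spectra
\[
\begin{tikzcd}
  \Sigma^\infty(B^\cy\mcP_p/\partial)\ar[r,"\varphi_p"]\ar[d]
  & \IT_+\wedge K(A_p)\ar[d]\\
  \Sigma^\infty(B\mcP_p/\partial)\ar[r,"\psi_p"] & S^1\wedge K(A_p).
\end{tikzcd}
\]
The map $\varphi_p$ is $\IT$-equivariant because it comes from a cyclic map.
Disjoint union $A_p^{T_n}\to A_p$ is induced by $T_n\to *$, so the map
$Y(\mcP_p)\to K(A_p)$ in \eqref{eq:three} is $(\varphi_p)_{h\IT}$ followed by the
equivalence $(\IT_+\wedge K(A_p))_{h\IT}\simeq K(A_p)$.

We claim that $\psi_p$ is an equivalence. By fact~\ref{fact:graph} the space
$B\mcP_p/\partial$ is a wedge of circles, one for each arc. By
lemma~\ref{lem:nerve} and fact~\ref{fact:K} the spectrum $K(A_p)$ is a sum of
spheres, one for each arc. By construction $\psi_p$ restricts on the circle of
an arc to the suspension of the sphere of the same arc. This proves the claim.

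Now realise in $p$. By lemma~\ref{lem:contract} the left vertical map becomes an
equivalence between two copies of $\Sigma\IS$. So we have an equivariant map
$\varphi$, with trivial action on its source and with $\varphi_{h\IT}=\tau$, such
that the composite
\[
  \Sigma\IS\xrightarrow{\ \varphi\ }\IT_+\wedge\IA\longrightarrow\Sigma\IA
\]
is an equivalence. Hence $\IA\simeq\IS$ and $\varphi$ has a non-equivariant left
inverse. Lemma~\ref{lem:rigid} now identifies the cofiber of $\tau$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
By Theorems~\ref{thm:B} and~\ref{thm:C}, the spectrum $\IB$ is the fiber of the
composite
\[
  \Sigma^2MTSO_2\simeq\cofib(\tau)\xrightarrow{\ \delta\ }\Sigma Y
  \xrightarrow{\ \Sigma\varepsilon\ }\Sigma^2H\IZ,
\]
where $\delta$ is the connecting map. Since $Y$ has no homotopy below degree $1$
and $\varepsilon$ is an isomorphism on $\pi_1$, the class $\Sigma\varepsilon$
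generates $H^2(\Sigma Y;\IZ)\cong\IZ$. The fiber of $\delta$ is $\IA\simeq\IS$,
which has no cohomology in degrees $1$ and $2$, so $\delta$ is an isomorphism on
$H^2$. The composite is therefore a generator, and its sign does not affect the
fiber. Together with lemma~\ref{lem:spectrum} this gives the equivalence of
infinite loop spaces.

As $Y$ and $\Sigma H\IZ$ have no homotopy below degree $1$, the pushout square
gives $\pi_0\IB\cong\pi_0\IS=\IZ$. By the Thom isomorphism, $H^*(MTSO_2;\IQ)$ has
a basis of classes $\kappa_i$ of degree $2i$, for $i\ge-1$. Passing to the fiber
removes exactly $\kappa_0$. So in positive degrees $H^*(\IB;\IQ)$ has a basis of
classes $\dk_i$ of degree $2i+2$, for $i\ge1$. A rational spectrum is a product of
Eilenberg--Mac Lane spectra, so these classes define a rational equivalence
$\Omega^\infty_0\IB\to\prod_{i\ge1}K(\IQ,2i+2)$. The cohomology ring is therefore
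$\IQ[\dk_1,\dk_2,\dots]$.
\end{proof}

\begin{thebibliography}{GMTW09}

\bibitem[BS22]{BS22} S.~Barkan and J.~Steinebrunner,
\emph{The equifibered approach to $\infty$-properads}, arXiv:2211.02576.

\bibitem[Con83]{Con83} A.~Connes,
\emph{Cohomologie cyclique et foncteurs $\mathrm{Ext}^n$},
C.~R. Acad. Sci. Paris 296 (1983).

\bibitem[DHK85]{DHK85} W.~G.~Dwyer, M.~J.~Hopkins, and D.~M.~Kan,
\emph{The homotopy theory of cyclic sets}, Trans. Amer. Math. Soc. 291 (1985).

\bibitem[DK80]{DK80} W.~G.~Dwyer and D.~M.~Kan,
\emph{Simplicial localizations of categories}, J. Pure Appl. Algebra 17 (1980).

\bibitem[ERW19]{ERW19} J.~Ebert and O.~Randal-Williams,
\emph{Semi-simplicial spaces}, Algebr. Geom. Topol. 19 (2019), arXiv:1705.03774.

\bibitem[GGN15]{GGN15} D.~Gepner, M.~Groth, and T.~Nikolaus,
\emph{Universality of multiplicative infinite loop space machines},
Algebr. Geom. Topol. 15 (2015).

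\bibitem[Gia17]{Gia17} J.~Giansiracusa,
\emph{The circle transfer and cobordism categories}, arXiv:1711.09433.

\bibitem[GMTW09]{GMTW09} S.~Galatius, I.~Madsen, U.~Tillmann, and M.~Weiss,
\emph{The homotopy type of the cobordism category}, Acta Math. 202 (2009).

\bibitem[Hoy15]{Hoy15} M.~Hoyois,
\emph{The homotopy fixed points of the circle action on Hochschild homology},
arXiv:1506.07123.

\bibitem[Kle01]{Kle01} J.~R.~Klein,
\emph{The dualizing spectrum of a topological group}, Math. Ann. 319 (2001).

\bibitem[LMS86]{LMS86} L.~G.~Lewis, J.~P.~May, and M.~Steinberger,
\emph{Equivariant stable homotopy theory}, Lecture Notes in Math. 1213,
Springer, 1986.

\bibitem[MSV97]{MSV97} J.~McClure, R.~Schw\"anzl, and R.~Vogt,
\emph{$THH(R)\cong R\otimes S^1$ for $E_\infty$ ring spectra},
J. Pure Appl. Algebra 121 (1997).

\bibitem[Ngu17]{Ngu17} H.~K.~Nguyen,
\emph{On the infinite loop space structure of the cobordism category},
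Algebr. Geom. Topol. 17 (2017), arXiv:1505.03490.

\bibitem[Seg74]{Seg74} G.~Segal,
\emph{Categories and cohomology theories}, Topology 13 (1974).

\bibitem[Ste19]{Ste19} J.~Steinebrunner,
\emph{Locally (co)Cartesian fibrations as realisation fibrations and the
classifying space of cospans}, arXiv:1909.07133.

\bibitem[Ste21a]{Ste21a} J.~Steinebrunner,
\emph{The classifying space of the one-dimensional bordism category and a
cobordism model for TC of spaces}, J. Topol. 14 (2021), arXiv:2004.14902.

\bibitem[Ste21b]{Ste21b} J.~Steinebrunner,
\emph{The surface category and tropical curves}, arXiv:2111.14757.

\bibitem[Stm18]{Stm18} W.~Steimle,
\emph{An additivity theorem for cobordism categories}, arXiv:1805.04100.

\end{thebibliography}
\end{document}
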